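# Global multiplicity for a critical $p$-Laplace equation in $\mathbb R^N$ with singular and convective reaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldelli and Guarnotta proved that $-\Delta_pu=\lambda w(x)f(u,\nabla u)+u^{p^*-1}$ has a positive entire solution for small $\lambda$, when $f$ is weakly singular and $(p-1)$-sublinear in the gradient. We allow singularities of any order and natural growth in the gradient, and show that existence is governed by a finite threshold $\Lambda^*$. Under a structural condition that covers the model nonlinearity for every $1<p<N$, we prove an a priori bound for all solutions, with no restriction on their energy. This gives two solutions for every $\lambda<\Lambda^*$ and a solution for $\lambda=\Lambda^*$, although the problem is critical and not variational.

## 1. Introduction

Let $1<p<N$, $p^*=\frac{Np}{N-p}$, $p'=\frac p{p-1}$, $\langle x\rangle=1+|x|$, and
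$$q=p^*-1,\qquad a=\frac{N-p}{p},\qquad b=\frac{N-p}{p-1}.$$
We study
$$-\Delta_pu=\lambda w(x)f(u,\nabla u)+u^q,\quad u>0\ \text{ in }\mathbb R^N,\qquad u\to0\ \text{ at infinity},\tag{$P_\lambda$}$$
for $\lambda>0$, under the following hypotheses.

**(F)** $f$ is continuous on $(0,\infty)\times\mathbb R^N$, and
$$c_1s^{-\gamma}\le f(s,\xi)\le c_2(1+s^{-\gamma}+|\xi|^\beta)$$
for some $c_1,c_2,\gamma>0$ and $0<\beta\le p$.

**(W)** $w$ is measurable, is not zero a.e., and satisfies $0\le w\le c_3\langle x\rangle^{-l}$ with $l>N+\gamma b$.

A *solution* is a positive function in $\mathcal D^{1,p}_0\cap L^\infty\cap C^1(\mathbb R^N)$ that satisfies the equation in distributions. Decay at infinity turns out to be automatic.

### Known results

Baldelli and Guarnotta [BG1, Theorem 1.1] obtained one solution for small $\lambda$, assuming $\gamma<1$, $\beta<p-1$ and $w>0$. Their hypotheses imply (F) and (W). They later proved optimal decay estimates for critical equations with a decaying source [BG2]. A Grushin analogue of [BG1], again giving one solution for small parameters, is in [BMS]. Strongly singular convective problems without the critical term are treated in [GG].

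Global multiplicity results of Ambrosetti–Brezis–Cerami type [ABC] are known for singular critical problems on bounded domains without convection [HSS, GST]. Those proofs are variational. I know of no multiplicity result for $(P_\lambda)$ with convection, and no a priori bound without an energy restriction.

### New results

**Theorem 1.** *Assume (F) and (W). There is $\Lambda^*\in(0,\infty)$ such that $(P_\lambda)$ has a solution for $0<\lambda<\Lambda^*$ and none for $\lambda>\Lambda^*$.*

*Every solution is $C^{1,\alpha}_{\rm loc}$, satisfies $|\nabla u|\le C\langle x\rangle^{-b-1}$, and $|x|^bu(x)$ has a finite positive limit at infinity. For small $\lambda$ there is a solution comparable to $\lambda^{1/(p-1+\gamma)}\langle x\rangle^{-b}$, uniformly in $\lambda$ and $x$.*

The main theorem uses the following condition.

**(C)** $l>\frac{N-1}{p-1}$, and one of the following holds.

- **(C1)** $\beta<p-2+\frac{2p}N$.
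- **(C2)** $\beta<p-1+\frac pN$; $w>0$ and $\log w$ is uniformly continuous; and $f(s,\xi)=H(\xi)+o(|\xi|^\beta)$ as $\min\{s,|\xi|\}\to\infty$, where $H\ge0$ is continuous, positively $\beta$-homogeneous and not identically zero.

The inequality for $l$ already follows from (W) if $p\ge2-1/N$ or $\gamma\ge1$. For the last assertion below we also need:

**(R)** $s^\gamma f(s,\xi)$ has a limit as $(s,\xi)\to(0,0)$, or $w$ has compact support.

**Theorem 2.** *Assume (F), (W) and (C).*

1. *For each $\lambda_0>0$ there is $C$ such that every solution with $\lambda\ge\lambda_0$ satisfies $C^{-1}\langle x\rangle^{-b}\le u\le C\langle x\rangle^{-b}$.*
2. *There is a solution for $\lambda=\Lambda^*$, and there are at least two for all small $\lambda$.*
3. *If (R) holds, there are at least two solutions for every $\lambda\in(0,\Lambda^*)$.*

**Corollary.** *Let $1<p<N$, $\gamma>0$, $0<\beta<p-1+p/N$ and $l>\max\{N+\gamma b,\frac{N-1}{p-1}\}$. Then*
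$$-\Delta_pu=\lambda\langle x\rangle^{-l}\big(u^{-\gamma}+|\nabla u|^\beta\big)+u^{p^*-1}$$
*has at least two solutions for $0<\lambda<\Lambda^*$, at least one for $\lambda=\Lambda^*$, and none for $\lambda>\Lambda^*$.*

Theorem 1 contains the main theorem of [BG1]. If $p\ge\max\{N/2,\,2-1/N\}$, for example for the Laplacian in dimensions 3 and 4, the hypotheses of [BG1] already imply (C). I do not claim multiplicity when (C) fails.

### Method and credit

We use Leray–Schauder degree, and the main work is the a priori bound. It follows Schoen's scheme of blow-up analysis with Pohozaev identities. For autonomous critical $p$-Laplace equations, the first-contact and Pohozaev neck arguments were developed by Qin–Zhang [QZ], Zhang [Z] and Yang [Y]. Rescaling at local minima of a spherical profile appears in [KMPS, Y].

The new estimates concern the non-variational term. Outside the core of a bubble it has the favourable sign in the Pohozaev identity. In the core it is negligible under (C1), and its integral has the favourable sign under (C2). An exterior Pohozaev estimate then controls the loss of compactness at infinity.

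## 2. Preliminaries

We use the identities
$$a+1=\tfrac Np,\quad aq=N-a,\quad q-p+1=\tfrac pa,\quad b=ap',\quad b-a=\tfrac bp,\quad bq=N+p',\quad b+1=\tfrac{N-1}{p-1}.$$
Fix $m$ with $N<m<\min\{l-\gamma b,\,bq\}$. Write
$$v^t(y)=t^bv(ty),\qquad Zv=av+y\cdot\nabla v,\qquad M[v]=v^{1/a}+|\nabla v|^{p/N}.$$
The *flux* of $v$ through $\partial B_r$ is $-\int_{\partial B_r}|\nabla v|^{p-2}\partial_\nu v$. The flux of $v^t$ through $\partial B_r$ equals that of $v$ through $\partial B_{tr}$. We pass to subsequences without relabelling.

### Quoted results

**(T1)** [D, To] If $v\in W^{1,p}(B_2)$, $|v|\le K$ and $|\Delta_pv|\le K(1+|\nabla v|^p)$, then $\|v\|_{C^{1,\alpha}(B_1)}\le C$. Here $\alpha$ and $C$ depend only on $N,p,K$.

**(T2)** [S, Tr] If $v>0$ and $|\Delta_pv|\le K(v^{p-1}+|\nabla v|^{p-1})$ in $B_2$, then $\sup_{B_1}v\le C_K\inf_{B_1}v$. If $v>0$ and $-\Delta_pv\ge0$ in $\mathbb R^N$, then $R^{-N}\int_{B_R}v^s\le C_s(\inf_{B_R}v)^s$ for all $s<N/b$. (The case $s\le0$ is trivial.)

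**(T3)** [S, KV] If $h\ge0$ is $p$-harmonic in a punctured ball centred at $0$, then $h-A_1|y|^{-b}$ is bounded near $0$ for some $A_1\ge0$, and $h$ has flux $|\mathbb S^{N-1}|(bA_1)^{p-1}$. If $h\ge 0$ is $p$-harmonic in $\mathbb R^N\setminus\{0\}$, then $h=A_0+A_1|y|^{-b}$ with $A_0,A_1\ge0$.

**(T4)** Every bounded positive solution of $-\Delta_pU=U^q$ in $\mathbb R^N$ has the form $\kappa(\tau+|y-y_0|^{p'})^{-a}$ with $\kappa,\tau>0$.

This is due to [CGS] for $p=2$ and to [O] for $p>(N+1)/3$. For all $1<p<N$ it is Theorem 1.1 of Zhang's preprint [Z]; see also [L]. We use it only for Theorem 2.

**(T5)** (Pohozaev identity [DMS].) Put
$$\mathcal P_0(v,r)=\int_{\partial B_r}\Big(|\nabla v|^{p-2}\partial_\nu v\,Zv-\frac rp|\nabla v|^p\Big),\qquad \mathcal P(v,r)=\mathcal P_0(v,r)+\frac r{p^*}\int_{\partial B_r}v^{p^*}.$$
If $0<v\in C^1$ and $-\Delta_pv=v^q+g$ with $g\in L^\infty_{\rm loc}$, then
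$$\mathcal P(v,R)-\mathcal P(v,r)=-\int_{r<|y|<R}g\,Zv .$$
On a full ball we may take $r=0$, with $\mathcal P(v,0)=0$. For $p$-harmonic $h$, the value $\mathcal P_0(h)=\mathcal P_0(h,r)$ is independent of $r$. Direct computation gives
$$\mathcal P_0(A_0+A_1|y|^{-b})=-a|\mathbb S^{N-1}|A_0(bA_1)^{p-1}.$$

**(T6)** [CM] If $v\in C^1$ and $\Delta_pv\in L^2_{\rm loc}$, then $|\nabla v|^{p-2}\nabla v\in W^{1,2}_{\rm loc}$.

We also use weak comparison and the strong minimum principle. Near a point where two solutions of $\Delta_pv=0$, or of $-\Delta_pv=v^q$, have the same nonzero gradient, their difference solves a linear uniformly elliptic equation. The strong maximum principle and Hopf's lemma then apply to that difference.

For a positive $v\in C^1(\mathbb R^N)$ with $-\Delta_pv\ge0$, comparison gives
$$v(x)\ge\Big(\min_{\overline B_r(z)}v\Big)\min\{1,(r/|x-z|)^b\},\tag{2.1}$$
and Picone's inequality gives
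$$\int(-\Delta_pv)\,v^{1-p}|\varphi|^p\le\int|\nabla\varphi|^p\qquad(\varphi\in C_c^\infty).\tag{2.2}$$

**Point selection.** Let $M$ be positive and continuous. Given a ball $B_D(z)$, let $x$ maximize $(D-|x-z|)^pM(x)$ on it. Put $d=(D-|x-z|)/2$ and $\mu=1/M(x)$. Then
$$(2d)^p/\mu\ge D^pM(z),\qquad 2d/\mu\ge DM(z),\qquad M\le2^p/\mu\ \text{ on }B_d(x).\tag{2.3}$$

### The solution operator

Let $X\subset C^1(\mathbb R^N)$ and $Y\subset L^\infty(\mathbb R^N)$ be the Banach spaces defined by the norms
$$\|u\|_X=\sup\big(\langle x\rangle^b|u|+\langle x\rangle^{b+1}|\nabla u|\big),\qquad\|F\|_Y=\|\langle x\rangle^mF\|_\infty .$$
Then $X\subset\mathcal D^{1,p}_0$. For $0\le F\in Y$, let $\mathcal GF\in\mathcal D^{1,p}_0$ be the unique solution of $-\Delta_pu=F$. Radial integration shows that $\Phi:=\mathcal G(\langle x\rangle^{-m})\asymp\langle x\rangle^{-b}$.

**Lemma 1.** *We have $\|\mathcal GF\|_X\le C\|F\|_Y^{1/(p-1)}$ and $|x|^b\mathcal GF\to A_1$, where $|\mathbb S^{N-1}|(bA_1)^{p-1}=\int F$. If $F_n\ge0$ is bounded in $Y$ and tends to $F$ weak-$*$ in $L^\infty$, then $\mathcal GF_n\to\mathcal GF$ in $X$.*

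*Proof.* Let $u=\mathcal GF$. Comparison gives $0\le u\le\|F\|_Y^{1/(p-1)}\Phi$. Applying (T1) to $u$ and to $u^R$, $R\ge1$, gives the gradient bound.

By (T1) and uniqueness, $u_n=\mathcal GF_n\to u$ in $C^1_{\rm loc}$. For any $R_n\to\infty$, the functions $u_n^{R_n}$ subconverge in $C^1_{\rm loc}(\mathbb R^N\setminus\{0\})$ to a $p$-harmonic $h$ with $0\le h\le C|y|^{-b}$ and flux $\int F$. By (T3), $h=A_1|y|^{-b}$. The same holds for $u^{R_n}$. This proves both the limit at infinity and the convergence in $X$. ∎

### First estimates

Let $\theta=(q-p+1)/(q+\gamma)\in(0,1)$. Every solution satisfies
$$-\Delta_pu\ge\lambda c_1wu^{-\gamma}+u^q\ge(\lambda c_1w)^\theta u^{p-1}.$$
By (2.2), there is therefore no solution for large $\lambda$.

Put $\underline u_\lambda=c_0\lambda^{1/(p-1+\gamma)}\mathcal Gw$, where $c_0^{p-1+\gamma}=c_1\|\mathcal Gw\|_\infty^{-\gamma}$. Then $\mathcal Gw\asymp\langle x\rangle^{-b}$ and $-\Delta_p\underline u_\lambda\le\lambda c_1w\underline u_\lambda^{-\gamma}$. Testing with $(\underline u_\lambda-u-\varepsilon)_+$ shows that, for $0\le u\in C^1$,
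$$-\Delta_pu\ge\lambda c_1w\underline u_\lambda^{-\gamma}\ \text{ on }\{u<\underline u_\lambda\}\quad\Longrightarrow\quad u\ge\underline u_\lambda.\tag{2.4}$$
Hence all solutions with $\lambda\ge\lambda_0>0$ satisfy, with uniform constants,
$$u\ge c\langle x\rangle^{-b},\qquad 0\le g:=\lambda wf(u,\nabla u)\le C\langle x\rangle^{-m}(1+|\nabla u|^\beta).\tag{2.5}$$

**Lemma 2.** *There is $\eta>0$, and for each $K$ there are $R_K\ge1$ and $C_K$, with the following property. Suppose a solution with $\lambda\ge\lambda_0$ has $|\nabla u|\le K$, and $|x|^au\le\eta$ for $|x|\ge R$, where $R\ge R_K$. Then $u\le C_KR^{b-a}|x|^{-b}$ for $|x|\ge R$.*

*Proof.* By (2.5), $g\le C_K|x|^{N-m}|x|^{-p}u^{p-1}$. So, if $R_K$ is large, $v=R^au(R\,\cdot)$ satisfies
$$-\Delta_pv\le2\eta^{p/a}|y|^{-p}v^{p-1}\qquad(|y|>1).$$
Let $k=m/q\in(a,b)$ and $\phi=r^{-k}+\delta r^{-a}$, where $r=|y|$ and $\delta>0$. Since $a\phi\le r|\phi'|\le k\phi$,
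$$-\Delta_p\phi=(p-1)|\phi'|^{p-2}\big(k(b-k)r^{-k-2}+\delta a(b-a)r^{-a-2}\big)\ge c_*r^{-p}\phi^{p-1},$$
with $c_*>0$ independent of $\delta$. Fix $\eta$ so that $2\eta^{p/a}\le2^{1-p}c_*$.

The number $A=\sup_{|y|\ge1}v/\phi$ is finite. If $A>2\eta$, comparison gives $v\le A\phi/2$, which is absurd. Letting $\delta\to0$, we get $v\le2\eta|y|^{-k}$. Thus $-\Delta_pv\le C_K|y|^{-m}$, and comparison with a multiple of $\Phi$ finishes the proof. ∎

**Lemma 3.** *Every solution satisfies $-\Delta_pu\in Y$. In particular, Lemma 1 applies to it.*

*Proof.* By (2.5) and (T1), $\nabla u$ is bounded. By Lemma 2, it suffices to show that $|x|M[u](x)\to0$ at infinity.

Suppose $|z_n|M[u](z_n)\ge\varepsilon$ with $|z_n|\to\infty$. Apply (2.3) in $B_{|z_n|/4}(z_n)$, and put $v_n=\mu_n^au(x_n+\mu_n\cdot)$. Then $M[v_n](0)=1$ and $M[v_n]\le2^p$ on $B_{\varepsilon/8}$. Since $\mu_n\le C|z_n|$, (2.5) bounds $\Delta_pv_n$ on this ball. By (T1), $v_n$ has a nonzero $C^1_{\rm loc}$ limit. But $\int_{B_{\varepsilon/8}}v_n^{p^*}\to0$, because $u\in L^{p^*}$. ∎

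## 3. The degree argument

Fix $\lambda>0$. For $\sigma\ge\lambda$ and $u\in X$, put
$$F_\sigma(u)=\sigma wf(\max\{u,\underline u_\lambda\},\nabla u)+u_+^q,\qquad T_\sigma=\mathcal G\circ F_\sigma .$$
The map $F_\sigma$ sends bounded subsets of $X$ to bounded subsets of $Y$. By Lemma 1, the map $(\tau,\sigma,u)\mapsto\mathcal G(\tau F_\sigma(u))$, $\tau\in[0,1]$, is continuous and compact. By (2.4) and Lemma 3, the fixed points of $T_\sigma$ are exactly the solutions of $(P_\sigma)$.

Call a function $\phi\asymp\langle x\rangle^{-b}$ a *barrier* if no solution $u\in X$ of
$$u=\mathcal G(\tau F_\lambda(u)),\qquad0\le\tau\le1,\tag{3.1}$$
has $\sup u/\phi=1$. Solutions of (3.1) below $\phi$ are bounded in $X$, by (T1) and Lemma 1. So, for a barrier $\phi$ and large $R$, homotopy to $\tau=0$ gives
$$\deg(I-T_\lambda,\mathcal O,0)=1,\qquad\mathcal O=\{u\in X:\ \sup u/\phi<1,\ \|u\|_X<R\}.\tag{3.2}$$

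**A barrier for small $\lambda$.** Let $\varepsilon=\lambda^{1/(p-1+\gamma)}$ and $\phi=K\varepsilon\Phi$, with $K\ge1$ and $K\varepsilon\le1$. If $u\le\phi$ solves (3.1), then
$$F_\lambda(u)\le C\big[\varepsilon^{p-1}(1+|\nabla u|^p)+(K\varepsilon)^q\big]\langle x\rangle^{-m}.$$
By (T1), $|\nabla u|$ is bounded independently of $K$ and $\varepsilon$. Choose $K$ large and then $\varepsilon$ small. We obtain $F_\lambda(u)\le\frac12(-\Delta_p\phi)$, so $u\le2^{-1/(p-1)}\phi$. Thus $\phi$ is a barrier, and there is a solution between $\underline u_\lambda$ and $\phi$.

**A barrier from a larger parameter.** Assume (R), and let $\bar u$ solve $(P_{\lambda'})$ with $\lambda'>\lambda$. We use a strict comparison argument in the spirit of [GV].

Fix $\theta_0\in(\lambda/\lambda',1)$. There is $\delta\in(0,1)$ such that
$$\lambda w(x)f(s,\xi)\le\theta_0\lambda'w(x)f(\bar u(x),\nabla\bar u(x))\tag{3.3}$$
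whenever $(1-\delta)\bar u(x)\le s\le\bar u(x)$ and $|\xi-\nabla\bar u(x)|\le\delta$. For large $|x|$ this follows from (R). For bounded $x$ it follows from the continuity and positivity of $f$.

Choose $t\in(1-\delta,1)$ with $t^q>\theta_0$ and $(1-t)\|\nabla\bar u\|_\infty<\delta$. We claim that $t\bar u$ is a barrier.

Suppose $u$ solves (3.1) and $\sup u/\bar u=t$. At contact points $\nabla u=t\nabla\bar u$, and both gradients vanish at infinity. Hence, for $t'<t$ close to $t$, we have $|\nabla u-\nabla\bar u|\le\delta$ on $\{u>t'\bar u\}$. We may also assume $t'>1-\delta$ and $(t')^{p-1}\ge t^q$. Since $\underline u_\lambda\le\bar u$, (3.3) gives
$$-\Delta_pu\le t^q(-\Delta_p\bar u)\le-\Delta_p(t'\bar u)\quad\text{on }\{u>t'\bar u\}.$$
Testing with $(u-t'\bar u)_+$ gives $u\le t'\bar u$, a contradiction.

**Proof of Theorem 1.** Let $\Lambda^*$ be the supremum of the parameters for which a solution exists. We have shown that $0<\Lambda^*<\infty$. Given $\lambda<\Lambda^*$, take a solution $\bar u$ for some $\lambda'>\lambda$.

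The weights $w_j=w\chi_{B_j}$ satisfy (R), and they are nonzero for $j\ge j_0$. Since $w_j\le w$, the preceding argument applies to $w_j$ with the same $\bar u$. It gives solutions $u_j\le\bar u$ of the problem with weight $w_j$. By (2.4) for the weight $w_{j_0}$, we have $u_j\ge c\langle x\rangle^{-b}$ uniformly. By (T1) and Lemma 1, a subsequence converges in $X$ to a solution of $(P_\lambda)$.

The remaining assertions follow from Lemmas 1 and 3, (T1), and the first barrier. ∎

**Proof of Theorem 2(2)–(3), assuming (1).** By (1), (T1) and Lemma 1, the pairs $(\lambda,u)$ with $\lambda\ge\lambda_0$ and $u$ a solution form a compact subset of $\mathbb R\times X$. This gives a solution at $\Lambda^*$.

Fix $\lambda<\Lambda^*$. The fixed points of $T_\sigma$ for $\lambda\le\sigma\le\Lambda^*+1$ are uniformly bounded, and there are none for $\sigma=\Lambda^*+1$. So $I-T_\lambda$ has degree $0$ on large balls. Whenever a barrier exists, (3.2) gives one solution in $\mathcal O$, and additivity of the degree gives another outside $\overline{\mathcal O}$. Barriers exist for small $\lambda$, and under (R) for every $\lambda<\Lambda^*$. ∎

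## 4. The a priori bound

In this section we assume (C). The functions $u,u_n$ are solutions with parameters in $[\lambda_0,\Lambda^*]$, and $M=M[u]$, $M_n=M[u_n]$.

Both $\beta$ and $N/(b+1)$ are smaller than $p-1+p/N$. Fix
$$\max\{\beta,\,N/(b+1)\}<\beta'<p-1+p/N .$$
Then (2.5) holds with $\beta'$ in place of $\beta$. Put
$$i(r)=\min_{\overline B_r}u=\min_{\partial B_r}u,\qquad\omega(r)=r^ai(r).$$
By (2.1), (2.5), and (2.2) with test functions supported in $B_r$,
$$t^{a-b}\le\frac{\omega(tr)}{\omega(r)}\le t^a\quad(t\ge1),\qquad cr^{a-b}\le\omega(r)\le C\quad(r\ge1).\tag{4.1}$$

**Lemma 4.** *If $d\le\langle z\rangle/2$ and $dM\le K$ on $B_d(z)$, then*
$$\sup_{B_{d/4}(z)}(u+d|\nabla u|)\le C_K\inf_{B_{d/4}(z)}u .$$

*Proof.* On $B_d(z)$ we have
$$u^q\le K^pd^{-p}u^{p-1},\qquad\langle x\rangle^{-m}\le Cd^{-p}u^{p-1},\qquad|\nabla u|^{\beta'}\le1+Kd^{-1}|\nabla u|^{p-1}.$$
Apply (T2), and then (T1), to $u(z+dy/2)/u(z)$. ∎

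### 4.1. The neck of a bubble

A *concentration sequence* is a sequence $(u_n,x_n,\mu_n,d_n)$ such that, with $r_n=\langle x_n\rangle$,
$$d_n\le r_n/2,\qquad d_n/\mu_n\to\infty,\qquad\mu_nM_n(x_n)=1,\qquad\mu_nM_n\le C\ \text{ on }B_{d_n}(x_n).$$
The functions $v_n=\mu_n^au_n(x_n+\mu_n\cdot)$ solve $-\Delta_pv_n=v_n^q+g_n$ in $\mathbb R^N$ with $g_n\ge0$. On $B_{d_n/\mu_n}$,
$$g_n\le A_n+\varepsilon_n|\nabla v_n|^{\beta'},\qquad A_n=C\mu_n^{N-a}r_n^{-m},\qquad\varepsilon_n=C\mu_n^{N-a-\beta'N/p}r_n^{-m}.\tag{4.2}$$
Both exponents of $\mu_n$ lie in $(0,m)$, and $\mu_n/r_n\to0$. Hence $A_n,\varepsilon_n\to0$.

By (T1), $v_n$ subconverges in $C^1_{\rm loc}$ to a bounded nonzero entire solution $U$ of $-\Delta_pU=U^q$. It is positive, so it has the form given in (T4). By (2.1),
$$u_n(x)\ge c\,\mu_n^{b-a}(\mu_n+|x-x_n|)^{-b}\qquad(x\in\mathbb R^N).\tag{4.3}$$
Let $\Gamma(y)=\kappa|y|^{-b}$, where $\kappa$ is the constant of $U$ in (T4).

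**Lemma 5.** *Along a subsequence, every open ball $B\subset\mathbb R^N$ satisfies*
$$\limsup_{n\to\infty}\ \inf_{y\in B}\ \mu_n^{a-b}d_n^b\,u_n(x_n+d_ny)\le\inf_B\Gamma .$$

*Proof.* The conclusion is unchanged if we move $x_n$ by $O(\mu_n)$ and divide $d_n$ by $4$. So, dropping the normalization of $M_n(x_n)$, we may assume that $U$ is radial, that $2d_n\le r_n/2$, and that $\mu_nM_n\le C$ on $B_{2d_n}(x_n)$.

Let $\rho_n$ be the largest $\rho\le d_n/\mu_n$ such that $v_n\le2U$ on $B_\rho$. Then $\rho_n\to\infty$.

*Step 1: estimates in $B_{\rho_n}$.* On $\partial B_{\rho_n}$, (2.5) gives $c\mu_n^ar_n^{-b}\le v_n\le C\rho_n^{-b}$. Therefore
$$\rho_n\le Cr_n\min\{\mu_n^{-1},\mu_n^{-a/b}\}.\tag{4.4}$$
It follows that
$$A_n\rho_n^N\le Cr_n^{N-m}\min\{\mu_n^{-a},\mu_n\}\to0,$$
because $m>N$ and $\mu_n/r_n\to0$.

Let $1\le t\le\rho_n$. Since $(b+1)\beta'>N$, on $B_{\rho_n/t}$ we have $v_n^t\le2\Gamma$ and
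$$0\le-\Delta_pv_n^t\le t^{-p'}(v_n^t)^q+A_n\rho_n^N+\varepsilon_n|\nabla v_n^t|^{\beta'}.$$
By (T1), $|\nabla v_n|\le C\langle y\rangle^{-b-1}$ on $B_{\rho_n/2}$. Hence $\int_{B_{\rho_n/2}}g_n\to0$.

Now let $t_n\to\infty$ with $t_n\le\rho_n$. Applying (2.1) to $v_n$ on arbitrarily large fixed balls gives
$$v_n^{t_n}\ge(1-o(1))\Gamma\quad\text{locally uniformly in }\mathbb R^N\setminus\{0\}.\tag{4.5}$$
On the punctured ball of radius $\lim\rho_n/t_n$, the functions $v_n^{t_n}$ subconverge in $C^1_{\rm loc}$ to a $p$-harmonic function between $\Gamma$ and $2\Gamma$. By dominated convergence its flux is $\int U^q$, which is the flux of $\Gamma$. If $t_n/\rho_n\to0$, the limit equals $\Gamma$ by (T3).

Since $Z\Gamma=(a-b)\Gamma<0$, it follows that for some $L_0\ge2$,
$$Zv_n<0\quad\text{when }L_0\le|y|\le\rho_n/L_0.\tag{4.6}$$
Otherwise we could take $t_n=|y_n|$ for a sequence of points violating (4.6) with $L_0\to\infty$.

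*Step 2: the perturbation has the favourable sign.* We claim that
$$\limsup_{n\to\infty}\ \rho_n^b\int_{B_{\rho_n/L_0}}g_nZv_n\le0.\tag{4.7}$$
By (4.6) and $g_n\ge0$, it suffices to prove this with the integral taken over one fixed ball $B_L$, $L\ge L_0$. On such a ball $v_n\ge c$, so
$$g_n\le C\mu_n^{N-a}r_n^{-l}\big(1+\mu_n^{a\gamma}+\mu_n^{-\beta N/p}\big).$$
Along a subsequence, one of three cases occurs.

(i) $\inf\mu_n>0$. Then $r_n\to\infty$. By (4.4) and $\mu_n\le r_n$,
$$\rho_n^bg_n\le Cr_n^{b-l}\mu_n^{N-a-b+a\gamma}\le C\big(r_n^{b-l}+r_n^{N-a+a\gamma-l}\big)\to0 .$$

(ii) $\mu_n\to0$ and (C1) holds. By (4.4),
$$\rho_n^bg_n\le Cr_n^{b-l}\mu_n^{N-2a-\beta N/p}\to0,$$
since (C1) says exactly that the last exponent is positive.

(iii) $\mu_n\to0$ and (C2) holds. By dominated convergence,
$$\frac{\int_{B_L}g_nZv_n}{\lambda_nw(x_n)\mu_n^{N-a-\beta N/p}}\to\int_{B_L}H(\nabla U)ZU=c_H\int_{B_L}|\nabla U|^\beta ZU,$$
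where $c_H>0$ is the mean of $H$ on the unit sphere. We show that this limit is negative for large $L$.

The function $ZU$ changes sign once, from positive to negative, at a radius $r_*$. Integration by parts gives $\int_{\mathbb R^N}U^qZU=0$. The ratio
$$|\nabla U|^\beta/U^q=c\,r^{\beta/(p-1)}(\tau+r^{p'})^{N-a-\beta N/p}$$
is strictly increasing, because $\beta<p-1+p/N$. Let $k_*$ be its value at $r_*$. Then
$$\int_{B_L}|\nabla U|^\beta ZU=\int_{B_L}\big(|\nabla U|^\beta-k_*U^q\big)ZU+k_*\int_{B_L}U^qZU .$$
The first integrand is negative almost everywhere, and the second integral tends to $0$ as $L\to\infty$. This proves (4.7).

*Step 3: the limit at scale $\rho_n$ is $\Gamma$.* Put $h_n=v_n^{\rho_n}$, and let $h$ be its limit in $B_1\setminus\{0\}$. By (T5) and (4.7),
$$\mathcal P_0(h)=\lim\rho_n^b\,\mathcal P(v_n,\rho_n/L_0)\ge0 .$$

Suppose $h\not\equiv\Gamma$. Since $\nabla\Gamma\ne0$, strong comparison gives $e:=h-\Gamma>0$. Let $e_0=\min_{\partial B_{1/2}}e$. Comparing $h$ with $(1-\delta)\Gamma+e_0$ and letting $\delta\to0$ gives $e\ge e_0$ in $B_{1/2}\setminus\{0\}$. By (T3) and the equality of fluxes, $e$ is bounded there.

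Write $h^t=\Gamma+t^be_t$, with $e_t=e(t\,\cdot)$. On compact annuli, as $t\to0$, $h^t$ is bounded in $C^{1,\alpha}$ and tends to $\Gamma$ in $C^1$. So $e_t$ solves a uniformly elliptic divergence-form equation with uniformly Hölder coefficients. Hence $|\nabla e_t|\le C$ on $\partial B_1$.

Expanding the equality of the fluxes of $h^t$ and $\Gamma$ gives $\int_{\partial B_1}\partial_\nu e_t=O(t^b)$. In the expansion of $\mathcal P_0(h^t,1)$, tangential derivatives of $e_t$ enter only at second order. Therefore
$$t^b\mathcal P_0(h)=\mathcal P_0(h^t,1)=-a(b\kappa)^{p-1}t^b\int_{\partial B_1}e_t+O(t^{2b}).$$
This gives $\mathcal P_0(h)<0$, a contradiction. So $h=\Gamma$.

*Step 4: every open ball $B\subset\mathbb R^N$ satisfies*
$$\limsup_{n\to\infty}\ \inf_Bh_n\le\inf_B\Gamma.\tag{4.8}$$
Otherwise, along a subsequence, $h_n\ge\Gamma+\varepsilon$ on a closed ball $D$ not containing $0$. Choose an annulus $\{\delta<|y|<1/\delta\}$ containing $D$, and let $\Omega$ be this annulus minus $D$.

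Let $\tilde h$ be $p$-harmonic in $\Omega$, equal to $\Gamma$ on the two spheres and to $\Gamma+\varepsilon$ on $\partial D$. Strong comparison gives $\tilde h>\Gamma$ in $\Omega$. Each $h_n$ is a supersolution in $\mathbb R^N$, so (4.5) gives $h_n\ge(1-o(1))\tilde h$ in $\Omega$. This contradicts Step 3 on $\Omega\cap B_1$.

*Step 5: $\rho_n=d_n/\mu_n$ for large $n$.* Otherwise there are unit vectors $y_n\to y_*$ with $h_n(y_n)\to2\kappa$. Put $z_n=x_n+\rho_n\mu_ny_n$ and $s_n=\rho_n\mu_n/4$.

Suppose $s_nM_n$ is bounded on $B_{s_n}(z_n)$. By Lemma 4, $h_n$ is uniformly Lipschitz near $y_*$. So $h_n\ge3\kappa/2$ on a fixed ball around $y_*$, contradicting (4.8).

If it is unbounded, (2.3) produces a concentration sequence $(u_n,x_n',\mu_n',d_n')$ with $x_n'\in B_{2s_n}(z_n)$ and $\mu_n'/s_n\to0$. Since $x_n'\in B_{2d_n}(x_n)$, we have $\mu_n'\ge c\mu_n$. Applying (4.3) to the new sequence gives
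$$h_n(y)\ge c\,(|y-y'|+o(1))^{-b}$$
for some $y'$ with $|y'|\ge1/2$. This contradicts (4.8) for a small ball around $y'$.

Thus $\rho_n=d_n/\mu_n$, and (4.8) is the assertion of the lemma. ∎

**Lemma 6.**

(a) *We have $M(z)^{b-a}\langle z\rangle^bi(\langle z\rangle)\le C$ for all $z$. In particular, $u$ and $\nabla u$ are uniformly bounded.*

(b) *If $\langle z_n\rangle M_n(z_n)\to\infty$, then $|z_n|\to\infty$. Moreover, along a subsequence, there is $C'$ such that*
$$\limsup_{n\to\infty}\frac{\omega_n(t|z_n|)}{\omega_n(|z_n|)}\le C't^a\quad\text{for every }t\in(0,1).$$

*Proof.* (a) Suppose the quantity tends to infinity along $(u_n,z_n)$. Since $\omega\le C$, we have $\langle z_n\rangle M_n(z_n)\to\infty$. Apply (2.3) with $D=\langle z_n\rangle/4$. This gives a concentration sequence. As $p(b-a)=b$, the first inequality in (2.3) gives
$$\mu_n^{a-b}d_n^b\,i_n(\langle z_n\rangle)\to\infty .$$
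But $u_n\ge i_n(2\langle z_n\rangle)\ge2^{-b}i_n(\langle z_n\rangle)$ on $B_{d_n}(x_n)$. This contradicts Lemma 5. The uniform bound on $M$ now follows from (2.5).

(b) Since $M_n\le C$, we have $|z_n|\to\infty$. Select $x_n,\mu_n$ as in (a), and put $R_n=|x_n|\asymp|z_n|$. By (4.3),
$$i_n(R_n)\ge c\mu_n^{b-a}R_n^{-b}.$$
Together with (a) and (4.1), this gives $\mu_nM_n\le C$ on $B_{R_n/2}(x_n)$. So Lemma 5 applies with $d_n=R_n/2$. Taking balls centred at $-2\lim x_n/|x_n|$, we obtain
$$\limsup\mu_n^{a-b}R_n^b\,i_n(tR_n)\le\kappa\quad\text{for every }t>0 .$$
The last two displays and (4.1) give the claim. ∎

### 4.2. Compactness at infinity

By Lemma 6(a), we now have $g\le C\langle x\rangle^{-l}u^{-\gamma}\le C\langle x\rangle^{-m}$.

**Lemma 7.** *There is $\varepsilon>0$ such that $|\mathcal P(u,r)|\le Cr^{-\varepsilon}i(r)$ for $r\ge1$.*

*Proof.* Since $u\in X$, $\mathcal P(u,R)\to0$ as $R\to\infty$. Hence $\mathcal P(u,r)=\int_{|x|>r}gZu$.

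Since $l>\max\{N,b+1\}$, we can choose $s\in(0,1]$ with $N+b-l<bs<N-1$. For small $\delta>0$, we then have
$$s_1:=sp'-1+\frac\delta{p-1}<\frac Nb .$$
Let $R\ge1$. Testing $-\Delta_pu\ge0$ with $\zeta^pu^{-\delta}$, for a cutoff $\zeta$, gives
$$\int_{B_{2R}}u^{-1-\delta}|\nabla u|^p\le CR^{-p}\int_{B_{4R}}u^{p-1-\delta}.$$
By Hölder's inequality, (T2) and (4.1),
$$\int_{B_{2R}}u^{s-1}|\nabla u|\le\Big(\int_{B_{2R}}u^{-1-\delta}|\nabla u|^p\Big)^{1/p}\Big(\int_{B_{2R}}u^{s_1}\Big)^{1/p'}\le CR^{N-1}i(R)^s .$$
Using (T2) once more, $\int_{B_{2R}}u^{s-1}|Zu|\le CR^Ni(R)^s$.

On $B_{2R}$ we have $cR^{-b}\le u\le C$. So $u^{1-\gamma-s}\le CR^{b(s+\gamma-1)_+}$ and $i(R)^s\le CR^{b(1-s)}i(R)$. Therefore
$$\int_{R<|x|<2R}g|Zu|\le CR^{N-l+b\max\{\gamma,1-s\}}\,i(R).$$
The exponent is negative and $i$ is nonincreasing. Summing over $R=2^jr$ proves the lemma. ∎

**Lemma 8.** *We have $\omega(R)\le C\omega(r)$ for $1\le r\le R$, and $\langle x\rangle M(x)\le C$.*

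*Proof.* The second assertion follows from the first and Lemma 6(b), with $t$ small.

Suppose the first fails. Then there are $u_n$, $R_n$, and minimum points $t_n$ of $\omega_n$ on $[1,R_n]$, with $\omega_n(R_n)/\omega_n(t_n)\to\infty$. By (4.1),
$$\omega_n(t_n)\to0,\qquad t_n\to\infty,\qquad R_n/t_n\to\infty .$$
So for each $L>1$ and large $n$,
$$\omega_n(r)\ge\omega_n(t_n)\quad\text{for }t_n/L\le r\le Lt_n.\tag{4.9}$$
By (4.9), (4.1) and Lemma 6(b), $t_nM_n$ is bounded on each annulus $t_n/L\le|x|\le Lt_n$.

Put $h_n=u_n(t_n\cdot)/i_n(t_n)$, so that $\min_{\partial B_1}h_n=1$. By Lemma 4 and a chain of balls, $h_n$ is locally bounded in $\mathbb R^N\setminus\{0\}$. Locally,
$$-\Delta_ph_n=\omega_n(t_n)^{p/a}h_n^q+O(t_n^{N-m})\to0 .$$
By (T1) and (T3), $h_n\to h=A_0+A_1|y|^{-b}$ in $C^1_{\rm loc}$. By (4.9), $h\ge|y|^{-a}$. Thus $A_0,A_1>0$, and $\mathcal P_0(h)<0$.

On the other hand, Lemma 7 and (2.5) give
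$$|\mathcal P_0(h)|=\lim\frac{|\mathcal P(u_n,t_n)|}{t_n^{N-p}i_n(t_n)^p}\le\limsup\frac{Ct_n^{-\varepsilon}}{(t_n^bi_n(t_n))^{p-1}}=0 .$$
This is a contradiction. ∎

**Proof of Theorem 2(1).** The lower bound is (2.5). By Lemmas 4 and 8, $u(x)\le Ci(|x|)$ for $|x|\ge1$. Using Lemma 8 again, there is $\varepsilon_0>0$ such that, for $R\ge1$,
$$\omega(R)\le\varepsilon_0\quad\Longrightarrow\quad|x|^au(x)\le\eta\ \text{ for }|x|\ge R .$$
Let $K$ be the uniform gradient bound from Lemma 6. Let $R(u)$ be the least $R\ge R_K$ with $\omega(R)\le\varepsilon_0$; it exists because $u\in X$. By Lemmas 2 and 6(a), it suffices to bound $R(u)$.

Suppose $R_n=R(u_n)\to\infty$. By Lemma 8 and (T1), $R_n^au_n(R_n\cdot)$ subconverges in $C^1_{\rm loc}(\mathbb R^N\setminus\{0\})$ to a function $v$ with $|y|M[v]\le C$. The rescaled perturbation is $O(R_n^{N-a-m}|y|^{-m})$, so $-\Delta_pv=v^q$.

By the definition of $R_n$, $v\ge\varepsilon_0|y|^{-a}$ for $|y|\le1$. By (2.1) and Lemma 2, $v\asymp|y|^{-b}$ for $|y|\ge1$. This contradicts Proposition 9 below. ∎

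## 5. A Liouville theorem

**Proposition 9.** *There is no positive $C^1$ solution of $-\Delta_pv=v^q$ in $\mathbb R^N\setminus\{0\}$ such that $|y|M[v]\le C$, $v\to\infty$ at $0$, and $v\asymp|y|^{-b}$ at infinity.*

This also follows from [Y, Theorem 1.2], which is proved by Steiner symmetrization. We give an independent proof by moving planes.

*Proof.* By (T1) and (T3), as $R\to\infty$ the functions $v^R$ subconverge in $C^1_{\rm loc}$ to positive multiples of $|y|^{-b}$. So, at infinity,
$$|\nabla v|\asymp|y|^{-b-1},\qquad|\nabla v|^p/v^{p^*}\to\infty.\tag{5.1}$$
In particular, all critical values of $v$ are at least some $s_0>0$.

*Step 1: $G=\{y\ne0:\nabla v(y)\ne0\}$ is connected.* By (5.1), $G$ has exactly one unbounded component. Suppose $O$ is a bounded component.

The field $V=|\nabla v|^{p-2}\nabla v$ is continuous, lies in $W^{1,2}_{\rm loc}$ by (T6), and vanishes on $\partial O\setminus\{0\}$. Hence $\operatorname{div}(\chi_OV)=-\chi_Ov^q$ in $\mathbb R^N\setminus\{0\}$. Cut off at distance $\varepsilon$ from the origin. Since $|V|\le C|y|^{-N(p-1)/p}$, we get $\int_{O\setminus B_{2\varepsilon}}v^q\le C\varepsilon^a$. This is impossible for small $\varepsilon$.

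*Step 2: no contact with nonzero gradient.* For $\tau>0$, let $y^\tau$ be the reflection of $y$ in $\{y_1=\tau\}$, and put $v_\tau(y)=v(y^\tau)$. Call $\tau$ *good* if $v\le v_\tau$ in $\Sigma_\tau=\{y_1>\tau\}\setminus\{0^\tau\}$, and *bad* otherwise.

For good $\tau$, consider
$$E=\{y\in G\setminus\{0^\tau\}:\ v(y)=v_\tau(y),\ \nabla v(y)=\nabla v_\tau(y)\}.$$
This set is closed in the connected set $G\setminus\{0^\tau\}$. Since $v-v_\tau$ has a sign on each side of the plane, $E$ is also open, by the strong maximum principle or, on the plane, Hopf's lemma. But $G$ contains points arbitrarily close to $0$, where $v>v_\tau$. So $E=\emptyset$.

*Step 3: a change of unknown.* Let $\psi(s)=s^{1/2}e^{Ks}$, with $K>q/((p-1)s_0)$, and put $W=\int_0^vds/\psi(s)$. Then
$$-\Delta_pW=Q(v,|\nabla W|),\qquad Q(s,t)=s^q\psi(s)^{1-p}+(p-1)\psi'(s)t^p .$$
By the choice of $K$,
$$\partial_sQ(s,0)<0\quad\text{for }s\ge s_0.\tag{5.2}$$
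For small $s$ we have $s^{3/2}\partial_sQ(s,t)\le Cs^{p^*-p/2}-ct^p$. Also $|\nabla W|^p\ge c|\nabla v|^pv^{-p/2}$ near infinity. By (5.1), there is therefore $R_0$ such that
$$\partial_sQ(s,|\nabla W(y)|)<0\quad\text{for }|y|\ge R_0,\ 0<s\le v(y).\tag{5.3}$$

*Step 4: $v$ is radial.* Let $\tau$ be bad. The function $W-W_\tau$ vanishes on the plane and at infinity, and it is negative near $0^\tau$. So it attains a positive maximum $D$ on a compact subset of $\Sigma_\tau$. On that subset $\nabla W=\nabla W_\tau$.

Suppose $Q(v,|\nabla W|)<Q(v_\tau,|\nabla W_\tau|)$ at every maximum point. Then the same holds nearby, and testing the two equations in $\Sigma_\tau$ with $(W-W_\tau-D+\varepsilon)_+$ gives a contradiction. By the mean value theorem, there are thus $y\in\Sigma_\tau$ and $s$ with
$$v_\tau(y)<s<v(y),\qquad\nabla W(y)=\nabla W_\tau(y),\qquad\partial_sQ(s,|\nabla W(y)|)\ge0.\tag{5.4}$$
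By (5.3), $|y|<R_0$. In particular $\tau<R_0$.

The set of bad $\tau$ is open. If it is nonempty, its supremum $\tau_0>0$ is therefore good. Let bad values tend to $\tau_0$, and let $y_*$ be a limit of the points in (5.4). Then $y_*\ne0^{\tau_0}$, since the values $v_\tau(y)<v(y)$ stay bounded.

As $\tau_0$ is good, passing to the limit in (5.4) gives $v=v_{\tau_0}$, $\nabla v=\nabla v_{\tau_0}$ and $\partial_sQ(v,|\nabla W|)\ge0$ at $y_*$. By Step 2, $\nabla v(y_*)=0$. This contradicts (5.2).

So every $\tau>0$ is good. The same holds in every direction, and hence $v$ is radial.

*Step 5: the radial case.* By Step 1, $z=-v'>0$. The constant $\mathcal P(v,r)$ is zero, by the decay at infinity. This reads
$$-\frac Nr+\frac Nb\,\frac zv+\frac{v^q}{z^{p-1}}=0 .$$
The equation gives $v^q/z^{p-1}=(\log(r^{N-1}z^{p-1}))'$. So $r^{-1}z^{p-1}v^{-N/b}$ is constant. Integrating, $v^{-1/a}=A_0+A_1r^{p'}$.

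Since $v\to\infty$ at $0$, we have $A_0=0$. Then $v$ is a multiple of $r^{-b}$ and is $p$-harmonic, which contradicts $-\Delta_pv=v^q>0$. ∎

This completes the proof of Theorem 2. The Corollary follows because its data satisfy (F), (W), (R) and (C), using (C2) with $H(\xi)=|\xi|^\beta$.
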